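\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Si}{S_\infty}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dev}{dev}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Asymptotic Directions of Simple Curves]{A Characterization of Asymptotic Directions of Simple Curves on Hyperbolic Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
If a curve without self-intersections on a closed orientable hyperbolic surface has a lift that tends to infinity, then the lift converges to a point of the circle at infinity. The ends of simple geodesics arise in this way, but they form a set of Hausdorff dimension zero. We determine all the points that arise: a point is the limit of such a lift, or of a lifted orbit of a smooth flow, if and only if it is not an end of a lift of a self-intersecting closed geodesic. Thus there are only countably many exceptions. We also find the least possible rate of deviation from the geodesic for almost every direction, and show that the limit set at infinity of an arbitrary lift is either the whole circle or of Hausdorff dimension less than one.
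\end{abstract}

\maketitle

\section{Introduction}

Let $M=\HH/\Gamma$ be a closed orientable hyperbolic surface, where $\HH$ is the Poincar\'e disc, and let $\Si$ be the circle at infinity. By a \emph{simple ray} we mean a lift $L:[0,\infty)\to\HH$ of an injective continuous curve in $M$. Thus $L$ is injective and disjoint from $gL$ for every $g\in\Gamma\setminus\{1\}$. Its \emph{limit set at infinity} is $\omega_\infty(L)=\overline L\cap\Si$, and it has \emph{asymptotic direction} $\xi\in\Si$ if $L(s)\to\xi$ as $s\to\infty$.

Weil \cite{Weil} proposed studying flows on surfaces through the behaviour of such lifts, and Anosov developed the idea in a series of papers \cite{An1,An2,An3,An4,An5}. Asymptotic directions play the part that the rotation number plays on the torus, and they underlie the classification of several classes of flows and foliations; see the monograph \cite{AZ}. A simple ray that tends to infinity has an asymptotic direction \cite{An4}, and so does every unbounded lifted semi-orbit of a flow that is analytic or has finitely many equilibria \cite{An1}. On the other hand, Anosov \cite{An2} showed that semi-orbits of $C^\infty$ flows display every type of behaviour at infinity that simple rays do, and constructed one that accumulates on the whole circle.

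Two realization problems arise: which points are asymptotic directions, and which closed sets are limit sets at infinity? On the torus, straight lines give every direction, and Anosov's description of the limit sets was completed by Glutsyuk \cite{Gl}. On a hyperbolic surface the counterparts of straight lines are the simple geodesics, and their ends form a set of Hausdorff dimension zero by a theorem of Birman and Series \cite{BS}. To our knowledge the set of asymptotic directions has not been determined in this case. Our main result solves this problem.

\begin{thm}\label{main}
For a point $\xi\in\Si$ the following are equivalent:
\begin{enumerate}
\item[(a)] $\xi$ is the asymptotic direction of a simple ray;
\item[(b)] $\xi$ is the limit of a lifted positive semi-orbit of a continuous flow on $M$;
\item[(c)] $\xi$ is the limit of a lifted positive semi-orbit of a $C^\infty$ flow on $M$;
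\item[(d)] $\xi$ is not an end of a lift of a self-intersecting closed geodesic.
\end{enumerate}
\end{thm}

In particular, all but countably many points are asymptotic directions, including the end of every geodesic ray that is dense in the unit tangent bundle.

Much of the literature concerns the distance between a simple ray and a geodesic with the same direction. This distance can be unbounded, although it is bounded for important classes of flows \cite{AZ,AGZ}. Suppose that $L$ has asymptotic direction $\xi$, and let $\ell$ be a unit speed geodesic ending at $\xi$. For $z\in\HH$ let $\ell(t(z))$ be the point of $\ell$ nearest to $z$, let $u(z)=d(z,\ell)$, and put
\[
\dev(L)=\limsup_{s\to\infty}\frac{u(L(s))}{t(L(s))}.
\]
This number does not depend on $\ell$. For a typical direction linear deviation is unavoidable, and we find the best constant.

\begin{thm}\label{dev}
Every point satisfying {\rm(d)} is the asymptotic direction of a simple ray with $\dev(L)\le1$. For Lebesgue almost every $\xi\in\Si$, every simple ray with asymptotic direction $\xi$ has $\dev(L)\ge1$.
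\end{thm}

For the second problem we obtain a dichotomy, and a complete answer for connected sets. In contrast with the torus, proper arcs do not occur.

\begin{thm}\label{sets}
The limit set at infinity of a simple ray is either $\Si$ or has Hausdorff dimension less than $1$. A nonempty closed connected subset of $\Si$ is such a limit set if and only if it is a single point or $\Si$.
\end{thm}

Cantor limit sets also occur (Example \ref{cantor}); we do not classify the disconnected ones.

The rays are constructed in Section \ref{shrink}. We move a small disc along a geodesic, shrinking it at each step, and then pull the successive discs back. This combines two standard devices, point pushing (see \cite{FM}) and increasing unions of cells (compare \cite{Br}). The main point is that, when the pushes are nearly as short as possible, the resulting ray can fail to escape only if its direction is fixed by an element of $\Gamma\setminus\{1\}$. Section \ref{wind} contains the obstructions. The theorems are deduced in Section \ref{proofs}, which closes with the examples needed for Theorem \ref{sets}.

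\section{Shrinking Discs, Horoballs and Irrational Directions}\label{shrink}

We write $d$ for the hyperbolic distance and $\pi:\HH\to M$ for the projection. We use the following standard facts \cite{Ka}. Every $g\in\Gamma\setminus\{1\}$ translates along an axis, from a repelling fixed point $g^-\in\Si$ to an attracting one $g^+$. Two axes with a common end coincide. Every open arc of $\Si$ contains both fixed points of some $g$. A point of $\Si$ is \emph{rational} if it is an end of an axis, and \emph{irrational} otherwise. An axis projects to a self-intersecting closed geodesic exactly when it is crossed by one of its translates.

Fix $\xi\in\Si$ and a unit speed geodesic $\ell$ with $\ell(+\infty)=\xi$. For computations we use the upper half-plane model in which $\ell(t)=ie^t$. The function $b(z)=\log\im z$ is $1$-Lipschitz, and
\begin{equation}\label{coord}
t(z)=\log|z|,\qquad \cosh u(z)=\frac{|z|}{\im z},\qquad b=t-\log\cosh u.
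\end{equation}
Another choice of $\ell$ changes $t$ and $u$ by bounded amounts near $\xi$, which is why $\dev$ is well defined.

Choose $\rho>0$ with $d(z,gz)>10\rho$ for all $z\in\HH$ and $g\neq1$, and choose any numbers $0<\eps_n\le2^{-n-3}\rho$. For $n\ge0$ put
\[
x_n=\ell(n\rho),\qquad \sigma_n=\ell\big([n\rho,(n+1)\rho]\big),\qquad \eta_n=4\sum_{j\ge n}\eps_j.
\]
Then $\eta_0\le\rho$ and $\eta_n\to0$. Let $V_n$ and $U_n$ be the open neighbourhoods of $\sigma_n$ of radii $\eps_n$ and $2\eps_n$. They are convex, and the translates of $U_n$ are pairwise disjoint.

\begin{lem}\label{phi}
There is a diffeomorphism $\varphi_n$ of $\HH$, commuting with $\Gamma$, such that:
\begin{enumerate}
\item $\varphi_n$ is the identity outside $\Gamma U_n$;
\item if $z\in U_n$, then $\varphi_n(z)$ lies on the geodesic segment from $z$ to $x_{n+1}$;
\item $\varphi_n$ maps each radius of the ball $B(x_{n+1},3\rho)$ increasingly onto itself;
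\item $\varphi_n(V_n)\subseteq B(x_{n+1},\eps_{n+1})\subseteq V_{n+1}$.
\end{enumerate}
In particular, $\varphi_n$ and its inverse move points by at most $\rho+4\eps_n$.
\end{lem}

\begin{proof}
Take a smooth function $\chi\ge0$ that has compact support in $U_n$ and equals $1$ on $V_n$. Extend the vector field $-\chi\,\nabla d(\cdot,x_{n+1})^2$ to $\Gamma U_n$ equivariantly, and by zero elsewhere. The ball $B(x_{n+1},3\rho)$ contains $U_n$ and meets none of its other translates, so the time-$T$ map satisfies (1)--(3) for each $T>0$. The convex set $V_n$ contains $x_{n+1}$, so it is forward invariant and is contracted exponentially to $x_{n+1}$. Hence (4) holds for large $T$.
\end{proof}

Put $\Phi_0=\mathrm{id}$ and $\Phi_{n+1}=\varphi_n\circ\Phi_n$, and let $\tau_n=\Phi_n^{-1}(\sigma_n)$. Since $\varphi_n$ fixes $x_{n+1}$, the arc $\tau_n$ ends where $\tau_{n+1}$ begins. Let $L$ be the concatenation of $\tau_0,\tau_1,\dots$.

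\begin{lem}\label{flow}
The curve $L$ is a simple ray. Up to parametrization it is a lifted positive semi-orbit of a $C^\infty$ flow on $M$.
\end{lem}

\begin{proof}
Let $D_n=\Phi_n^{-1}(V_n)$ and $E_n=\Phi_n^{-1}(V_n\cap\ell)$. By Lemma \ref{phi}(4) the open sets $D_n$ increase. Each is disjoint from its other translates, because $\Phi_n$ commutes with $\Gamma$. So $\pi$ is injective on $D=\bigcup D_n$.

By Lemma \ref{phi}(3), $E_{n+1}\cap D_n=E_n$, and the orientations that the open arcs $E_n$ inherit from $\ell$ agree. Hence $E=\bigcup E_n$ is an oriented smooth line which is a closed submanifold of $D$. The $\tau_n$ are consecutive positively oriented subarcs of $E$, so $L$ is a simple ray. By Lemma \ref{phi}(4) every point of $E_n$ precedes the terminal point of $\tau_{n+1}$. Therefore $L$ is the whole positive half of $E$ starting at $x_0$.

Choose a smooth vector field $Y$ on the open set $\pi(D)$ which is nonzero and positively tangent along $\pi(E)$. Let $(\chi_j)$ be a locally finite partition of unity on $\pi(D)$ with compact supports. If the constants $c_j>0$ decrease fast enough, then $\sum c_j\chi_jY$ extends by zero to a $C^\infty$ field on $M$, and $\pi(E)$ is one of its orbits.
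\end{proof}

\begin{lem}\label{est}
If $z\in\tau_n$ and $0\le k<n$, then $b(\Phi_k(z))\ge(k+1)\rho-\eta_k$. In particular, $L$ lies in the horoball $\{b\ge0\}$.
\end{lem}

\begin{proof}
We have $\Phi_n(z)\in\sigma_n$. By Lemma \ref{phi}(3), the point $\Phi_{n-1}(z)=\varphi_{n-1}^{-1}(\Phi_n(z))$ still lies on $\ell([n\rho,\infty))$, so $b(\Phi_{n-1}(z))\ge n\rho$. The $n-1-k$ maps $\varphi_{n-2}^{-1},\dots,\varphi_k^{-1}$ lower $b$ by at most $(n-1-k)\rho+\eta_k$ in total. This proves the inequality. For the last claim take $k=0$, and note that $\tau_0=\sigma_0$.
\end{proof}

\begin{prop}\label{irr}
If $\xi$ is irrational, then $L$ has asymptotic direction $\xi$.
\end{prop}

\begin{proof}
The closure of the horoball meets $\Si$ only at $\xi$. It is therefore enough to show that each compact subset of $\HH$ meets only finitely many $\tau_n$. Suppose instead that points $z_i\in\tau_{n_i}$, with $n_i\to\infty$, converge to $y\in\HH$. Put $y_k=\Phi_k(y)$, so that $y_{k+1}=\varphi_k(y_k)$. By Lemma \ref{est} and continuity,
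\[
a_k:=b(y_k)-k\rho+\eta_k\ge\rho\qquad\text{for all }k\ge0.
\]
We also have
\begin{equation}\label{step}
b(y_{k+1})-b(y_k)\le d(y_k,y_{k+1})\le\rho+4\eps_k.
\end{equation}
So $(a_k)$ is nonincreasing, and converges to some $c\ge\rho$. Hence $b(y_k)-k\rho\to c$, and all three terms of \eqref{step} tend to $\rho$.

We first show that the $y_k$ follow $\ell$. Writing $y_k=\alpha_k+i\beta_k$, we have
\[
\cosh d(y_k,y_{k+1})=\cosh\big(b(y_{k+1})-b(y_k)\big)+\frac{(\alpha_{k+1}-\alpha_k)^2}{2\beta_k\beta_{k+1}}.
\]
The last term tends to $0$, and $\beta_k\sim e^{k\rho+c}$. Thus $\alpha_{k+1}-\alpha_k=o(e^{k\rho})$, and summing gives $\alpha_k=o(e^{k\rho})$. Therefore
\begin{equation}\label{follow}
d\big(y_k,\ell(k\rho+c)\big)\to0.
\end{equation}

Next we show that they follow a single translate of $\ell$. For large $k$ the point $y_k$ is moved by $\varphi_k$, so $y_k\in g_kU_k$ for some $g_k\in\Gamma$. Then $y_{k+1}$ lies on the segment from $y_k$ to $g_kx_{k+1}$, whose length is at most $\rho+2\eps_k$. As $d(y_k,y_{k+1})\to\rho$, we get
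\[
d(y_{k+1},g_kx_{k+1})\to0\qquad\text{and}\qquad d(y_k,g_kx_{k+1})\to\rho.
\]
The point $y_k$ is within $2\eps_k$ of $g_k\sigma_k$, a segment of length $\rho$ ending at $g_kx_{k+1}$. So the second limit gives $d(y_k,g_kx_k)\to0$. Comparing this with the first limit, we find that $d(g_kx_{k+1},g_{k+1}x_{k+1})\to0$. By the choice of $\rho$, $g_k$ equals a fixed element $g$ for all large $k$.

Now \eqref{follow} gives $d(g\ell(k\rho),\ell(k\rho+c))\to0$. Hence $g\xi=\xi$, and $g\ne1$ because $c>0$. This contradicts the irrationality of $\xi$.
\end{proof}

\section{Winding Numbers and Linking}\label{wind}

In this section $\HH\cup\Si$ is the closed unit disc of the complex plane. We regard a curve that converges to a point of $\Si$ as a path ending at that point. We write $w(Z,z)$ for the winding number of a loop $Z$ about $z$. For a loop in the closed disc we have $w(gZ,gz)=w(Z,z)$ for $g\in\Gamma$, because $g$ preserves orientation. Also $w(Z,\cdot)$ vanishes near each point of $\Si\setminus Z$.

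For a path $P$ and a point $z\notin P$, let $2\pi\Delta(P,z)$ be the increment of $\arg(P(s)-z)$ along $P$. If $P$ and $Q$ are paths on $[0,1]$, neither passing through an endpoint of the other, put
\[
P\cdot Q=\Delta(P,Q(0))+\Delta(Q,P(1))-\Delta(P,Q(1))-\Delta(Q,P(0)).
\]
This is the winding number about $0$ of $(s,s')\mapsto P(s)-Q(s')$ along the boundary of the unit square. So it is $0$ for disjoint paths, and is unchanged by homotopies during which it remains defined. For two geodesic rays crossing at an interior point it is $\pm1$, according to the orientation of the crossing.

When $P$ and $P'$ have the same endpoints, $P-P'$ denotes the loop that follows $P$ and returns along $P'$.

\begin{lem}\label{identity}
Let $P,P'$ be paths from $p\in\HH$ to $\xi\in\Si$, and let $Q,Q'$ be paths from $q\in\HH$ to $\zeta\in\Si$, all lying in $\HH$ except for their terminal points. If $P'\cap Q'=\emptyset$, $p\notin Q$ and $q\notin P$, then
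\[
P\cdot Q=w(P-P',q)-w(Q-Q',p).
\]
\end{lem}

\begin{proof}
Subtracting $P'\cdot Q'=0$ from $P\cdot Q$ gives
\[
P\cdot Q=w(P-P',q)+w(Q-Q',\xi)-w(P-P',\zeta)-w(Q-Q',p).
\]
The two middle terms vanish, as $\xi$ and $\zeta$ are distinct points of $\Si$.
\end{proof}

For a rational direction all the relevant winding numbers have the same sign. This gives the obstruction in Theorem \ref{main}.

\begin{prop}\label{rat}
Suppose that a simple ray $L$ has asymptotic direction $\gamma^+$, where $\gamma\in\Gamma\setminus\{1\}$. Then the axis $A$ of $\gamma$ is not crossed by any of its translates.
\end{prop}

\begin{proof}
Suppose that $hA$ crosses $A$. Then $h$ is not a power of $\gamma$, and the four points $\gamma^\pm,h\gamma^\pm$ are distinct. Put $p_m=\gamma^mL(0)$ and $q_n=hp_n$.

In the one-point compactification of $\HH$, the set $L\cup\{\infty\}\cup\gamma L$ is an arc from $p_0$ to $p_1$. Every arc in the sphere lies on a simple closed curve, by the Schoenflies theorem for arcs. So there is an arc $a\subseteq\HH$ from $p_0$ to $p_1$ that meets $L\cup\gamma L$ only at its endpoints. Let $J$ be the Jordan curve that follows $a$, then $\gamma L$, and returns along $L$. There is a sign $\kappa=\pm1$ such that $w(J,\cdot)$ takes only the values $0$ and $\kappa$. The same then holds for each translate of $J$.

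Let $C=\bigcup_{j\in\Z}\gamma^ja$. Let $P_m$ be the path from $p_m$ to $\gamma^+$ along $\gamma^ma,\gamma^{m+1}a,\dots$, and put $Z_m=P_m-\gamma^mL$. If $z\in\HH$ lies neither on $C$ nor on any $\gamma^jL$, then for $k>m$
\[
w(Z_m,z)=\sum_{j=m}^{k-1}w(\gamma^jJ,z)+w(Z_k,z).
\]
Since $Z_0$ misses $\gamma^-$, the loops $Z_k=\gamma^kZ_0$ shrink to $\gamma^+$. So the last term vanishes for large $k$, and
\begin{equation}\label{sign}
\kappa\,w(Z_m,z)\ge0.
\end{equation}

Parametrize $C$ and $A$ equivariantly with respect to $\gamma$, and deform $C$ to $A$ along geodesic segments. This homotopy stays in a set $T$ within bounded distance of $A$, and $T\cap hT$ is bounded. Hence there is an $N$ with the following properties for all $m,n\le-N$. Throughout the homotopy and its $h$-translate, the initial point of $P_m$ avoids $hT$ and that of $hP_n$ avoids $T$. At the end, the two paths are subrays of $A$ and $hA$ that cross at an interior point. Thus $P_m\cdot hP_n=\iota$, where $\iota=\pm1$ is independent of $m,n\le-N$.

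The paths $\gamma^mL$ and $h\gamma^nL$ are disjoint, so Lemma \ref{identity} gives
\[
\iota=w(Z_m,q_n)-w(Z_n,h^{-1}p_m)\qquad(m,n\le-N).
\]
Inequality \eqref{sign} applies to both terms on the right. If $m$ is fixed and $n\to-\infty$, then $q_n\to h\gamma^-\in\Si\setminus Z_m$. The first term is then eventually $0$, so $\kappa\iota\le0$. If $n$ is fixed and $m\to-\infty$, then $h^{-1}p_m\to h^{-1}\gamma^-\in\Si\setminus Z_n$. The second term is then eventually $0$, so $\kappa\iota\ge0$. This is impossible.
\end{proof}

The same identity shows that the horoball in Lemma \ref{est} is essentially needed.

\begin{prop}\label{lower}
Suppose that the geodesic rays ending at $\xi$ are equidistributed in the unit tangent bundle $T^1M$. Then $\dev(L)\ge1$ for every simple ray $L$ with asymptotic direction $\xi$.
\end{prop}

\begin{proof}
Put $o=L(0)$, take $\ell$ with $\ell(0)=o$, and let $R=\ell([0,\infty))$ and $Z=R-L$. Choose small neighbourhoods in $T^1M$ of two orthogonal vectors at a point. Two geodesics, one starting in each neighbourhood, cross within distance $1$ at an angle in $[\pi/4,3\pi/4]$. By equidistribution, as $T\to\infty$ the projection of $R$ visits each neighbourhood at some time $T+o(T)$. So there are $h\in\Gamma\setminus\{1\}$ and $t_1,t_2=T+o(T)$ such that $R$ and $hR$ cross at $\ell(t_1)=h\ell(t_2)$ at such an angle.

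Lemma \ref{identity}, applied to $R,L,hR,hL$, gives $w(Z,ho)-w(Z,h^{-1}o)=\pm1$. Choose $z\in\{ho,h^{-1}o\}$ with $w(Z,z)\ne0$. The point $ho$ is reached by leaving $\ell$ at $\ell(t_1)$, at an angle in $[\pi/4,3\pi/4]$, and travelling a distance $t_2$. Hence $t(ho)=t_1+O(1)$ and $u(ho)=t_2+O(1)$. The same holds for $h^{-1}o$ with $t_1$ and $t_2$ exchanged. So $t(z)$ and $u(z)$ are both $T+o(T)$.

The geodesic ray from $z$ directed perpendicularly away from $\ell$ ends at a point of $\Si\setminus Z$. It must therefore meet $Z$, and so it meets $L$. At a point of intersection we have $t=t(z)$ and $u\ge u(z)$. Letting $T\to\infty$ completes the proof.
\end{proof}

For limit sets we need only the fact that two paths in the closed disc must meet if their endpoints alternate on $\Si$. A \emph{gap} of a closed set $\Lambda\subseteq\Si$ is a component of its complement.

\begin{lem}\label{link}
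Let $L$ be a simple ray, $\Lambda=\omega_\infty(L)$ and $g\in\Gamma$. Then:
\begin{enumerate}
\item $g\Lambda$ meets at most one gap of $\Lambda$;
\item if $g^{-1}y\in\Lambda$ and $gy\in\Lambda$, then $y\in\Lambda$.
\end{enumerate}
\end{lem}

\begin{proof}
We may assume that $g\ne1$.

(1): Suppose that $y_1,y_2\in g\Lambda$ lie in different gaps. Join them by a path made of a subarc of $gL$ and two straight segments so short that they miss $\overline L$. This path is at positive Euclidean distance from $\overline L$. Each of the two arcs between $y_1$ and $y_2$ contains a point of $\Lambda$. Join two such points in the same way, using a subarc of $L$ and sufficiently short segments. We obtain disjoint paths with alternating endpoints, a contradiction.

(2): Suppose that $y\notin\Lambda$, so that $y\ne g^\pm$. Identify the closed disc minus $\{g^-,g^+\}$ with the strip $\R\times[0,1]$, in such a way that $g$ is translation by $(1,0)$ and $y=(0,1)$. Let $H$ be a half-disc about $y$, of radius less than $1/2$, that misses $L$. Choose a compact subarc $K$ of $L$ meeting both $g^{-1}H$ and $gH$. Then $gK$ meets $H$, and misses $K$ and $gH$.

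Let $P$ run from $gy$ inside $gH$ to $K$, along $K$ to a leftmost point of $K$, and then horizontally to $g^-$. Let $Q$ run from $y$ inside $H$ to $gK$, along $gK$ to a rightmost point of $gK$, and then horizontally to $g^+$. The horizontal part of $P$ lies strictly to the left of $H\cup gK$, and that of $Q$ lies strictly to the right of $gH\cup K$. So $P$ and $Q$ are disjoint. But their endpoints occur in the order $g^-,y,gy,g^+$, so they alternate.
\end{proof}

\section{Proofs of Theorems \ref{main}, \ref{dev} and \ref{sets}}\label{proofs}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
Assume (d). If $\xi$ is irrational, then (a) and (c) follow from Lemma \ref{flow} and Proposition \ref{irr}. If $\xi$ is rational, then its closed geodesic is simple. In a collar of this geodesic take a smooth flow having it as an attracting periodic orbit, with the appropriate orientation. A nearby semi-orbit is injective, and has a lift that tends to $\xi$ at bounded distance from the axis. So (a) and (c) hold in this case too.

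Clearly (c) implies (b), and (a) implies (d) by Proposition \ref{rat}. Finally assume (b). If the semi-orbit is injective, then (a) holds and so does (d). Otherwise it is a periodic orbit with an unbounded lift. The full lift is then a line joining the fixed points of some $\gamma\ne1$, one of which is $\xi$. Each translate of this line is equal to it or disjoint from it. Hence no translate of the axis of $\gamma$ crosses that axis, and (d) holds.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{dev}}]
For rational $\xi$ the ray just described has $\dev(L)=0$. For irrational $\xi$, Lemma \ref{est} and \eqref{coord} give $u\le t+\log2$ along $L$, so $\dev(L)\le1$.

The geodesic flow of $M$ is ergodic \cite{Ho}, and geodesic rays with the same end are asymptotic after a shift of time. By the ergodic theorem, the hypothesis of Proposition \ref{lower} therefore holds for almost every $\xi$.
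\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{sets}}]
Let $\Lambda=\omega_\infty(L)$, and suppose that there is a point $y\in\Si\setminus\Lambda$. If $\Lambda$ contained an open arc, we could choose $g$ with both fixed points in that arc. Then $g^{-n}y$ and $g^ny$ would lie in $\Lambda$ for large $n$, contrary to Lemma \ref{link}(2). So $\Lambda$ is nowhere dense.

We may assume that $\Lambda$ has at least two points, and hence at least two gaps. Choose nondegenerate closed arcs $I_1,I_2$ in different gaps. By Lemma \ref{link}(1), for each $g\in\Gamma$ at least one of $gI_1,gI_2$ misses $\Lambda$. By Lemma \ref{link}(2), for each $g\in\Gamma$ and $y\in I_1$ at least one of $gy,g^{-1}y$ is not in $\Lambda$; only the first of these facts is needed below.

Let $\mathcal K$ be the compact set of orientation-preserving isometries that move $0$ by at most the diameter of $M$. For each $v\in\Si$ there is an $f\in\Gamma$ with $v\notin f(I_1\cup I_2)$, because the orbit of $v$ is dense and $I_1\cup I_2\ne\Si$. The same $f$ works for nearby $v$. By compactness there are a finite set $F\subseteq\Gamma$ and $\delta\in(0,1)$ with the following property: for each $k\in\mathcal K$ and $v\in\Si$ there is an $f\in F$ such that both arcs $kfI_1,kfI_2$ have length at least $\delta$ and Euclidean distance at least $\delta$ from $v$.

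Let $x\in\Si$ and $0<r\le\delta/2$. Put $a=(1-r)x$ and $G(z)=(z+a)/(1+\bar az)$. Some $g\in\Gamma$ has the form $Gk$ with $k\in\mathcal K$. Choose $f$ as above for this $k$ and $v=-x$. For $z\in\Si$ with $|z+x|\ge\delta$ we have
\[
|G'(z)|=\frac{1-|a|^2}{|1+\bar az|^2}\ge\frac r4,
\qquad
|G(z)-x|=\frac{r|z-x|}{|1+\bar az|}\le\frac{4r}{\delta}.
\]
So $gfI_1$ and $gfI_2$ both have length at least $\delta r/4$ and lie within $4r/\delta$ of $x$. One of them misses $\Lambda$.

Since $x$ and $r$ were arbitrary, there is an integer $N\ge2$ such that, whenever a sufficiently short arc is divided into $N$ equal parts, one part misses $\Lambda$. Iterating this subdivision gives $\dim_H\Lambda\le\log(N-1)/\log N<1$.

It follows that a nonempty connected limit set is a point or $\Si$. Every irrational point occurs by Proposition \ref{irr}. Every rational point occurs by Example \ref{point}, and $\Si$ occurs by Example \ref{cantor}.
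\end{proof}

Our first example shows that the points excluded by Theorem \ref{main} are nevertheless limit sets. For these points the ray must return to some compact set at arbitrarily late times.

\begin{eg}\label{point}
Let $\xi$ be rational, with closed geodesic $c\subseteq M$. In Section \ref{shrink} take $\ell$ to be different from the axis ending at $\xi$. Then each lift of $c$, and each $g\ell$ with $g\ne1$, meets $\ell$ in at most one point. So we can choose $p\in c\setminus\pi(\ell)$. Since $\pi(\ell)$ spirals towards $c$, we can also choose points $y_k=\ell(t_k)$, with $0<t_k\uparrow\infty$ and $t_k\notin\rho\Z$, that lie on no other translate of $\ell$ and satisfy $\pi(y_k)\to p$.

For each $n$ the compact set $\{p\}\cup\{\pi(y_k):y_k\notin\sigma_n\}$ misses $\pi(\sigma_n)$. Choose $\eps_n$ so small that it misses $\pi(U_n)$. A point $y_k\in\sigma_n$ is then fixed by every $\varphi_j$ with $j\ne n$, so it belongs to $\tau_n$. Thus $L$ contains all the $y_k$. It lies in a horoball at $\xi$ by Lemma \ref{est}, and therefore $\omega_\infty(L)=\{\xi\}$.
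\end{eg}

The second example recovers the phenomenon found by Anosov \cite{An2}, and shows that a proper limit set can be a Cantor set.

\begin{eg}\label{cantor}
Let $M_0$ be either $M$ or a component of the complement of a simple closed geodesic, and let $\Omega$ be a component of $\pi^{-1}(M_0)$. Then $\Lambda=\overline\Omega\cap\Si$ is the whole circle in the first case and a Cantor set in the second.

Let $K\subseteq\Omega$ be a compact smooth arc on which $\pi$ is injective. Prolong it slightly to an arc $K'$ of the same kind, with new endpoint $z$. The set $\Omega\setminus\Gamma K$ is connected and dense in $\Omega$, being the complement in a disc of a locally finite family of disjoint compact arcs. Join $z$ in this set to any given point $z'$ of it. Push $\pi(z)$ along the projected path by an isotopy with compact support in $M_0\setminus\pi(K)$. The lifted isotopy preserves $\Omega$, and carries $K'$ to an arc that prolongs $K$, ends at $z'$ and projects injectively.

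Repeat this step with a sequence of target points whose set of accumulation points is $\Lambda$. The union of the arcs is a simple ray $L\subseteq\Omega$ with $\omega_\infty(L)=\Lambda$.
\end{eg}

\end{document}
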